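\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\oH}{\overline H}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Optimal rates for critical nonlocal HJB equations]{Optimal Rates in Periodic Homogenization of Weakly Elliptic Hamilton-Jacobi-Bellman Equations with Critical Fractional Diffusion}
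\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of periodic homogenization for Hamilton-Jacobi-Bellman equations driven by a drift and a weakly elliptic nonlocal diffusion of order one. If the data are $\alpha$-H\"older continuous in the slow variable, for any $\alpha\in(0,1)$, the error is $O(\ve^\alpha)$, and this is optimal. For Lipschitz data the error is $\ve$ times a power of $|\log\ve|$, and a logarithm cannot be avoided. The rate is not limited by the regularity of the effective solution. The proof adds Littlewood-Paley norms to mollifications of this solution. The resulting subsolution is strict, by a margin which dominates the homogenization error at every point.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour, as $\ve\to0$, of the solutions of
\begin{equation}\label{eq:eps}
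\left\{\begin{array}{ll}
u^\ve_t+H\big(x,\frac x\ve,u^\ve(\cdot,t)\big)=0&\text{in }\R^d\times(0,T],\\
u^\ve(\cdot,0)=u_0&\text{in }\R^d.
\end{array}\right.
\end{equation}
The Hamiltonian is periodic in the fast variable $\xi=x/\ve$ and has the Bellman form
\[
H(x,\xi,\phi)=\sup_{a\in\mathcal A}\big\{-\mathcal L^a(x,\xi,\phi)-b^a(x,\xi)\cdot D\phi(x)-f^a(x,\xi)\big\},
\]
where
\[
\mathcal L^a(x,\xi,\phi)=\int_{\R^d}\big(\phi(x+z)-\phi(x)-\1_B(z)D\phi(x)\cdot z\big)K^a(x,\xi,z)\,dz.
\]
The kernels have order one, like the drift. They are weakly elliptic: they may vanish outside a set of directions which changes with $a$, $x$ and $\xi$.

Periodic homogenization of nonlinear integro-differential equations goes back to Arisawa \cite{A09} and Schwab \cite{S10}. Problem \eqref{eq:eps} was studied by Ciomaga, Ghilli and Topp \cite{CGT}. For Lipschitz data and kernels independent of $x$, they proved that $u^\ve$ converges locally uniformly to the solution of an effective problem
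\begin{equation}\label{eq:eff}
\left\{\begin{array}{ll}
u_t+\oH(x,u(\cdot,t))=0&\text{in }\R^d\times(0,T],\\
u(\cdot,0)=u_0&\text{in }\R^d.
\end{array}\right.
\end{equation}
Their proof gives no rate. Rodr\'iguez-Paredes and Topp \cite{RT} obtained an unspecified algebraic rate for stationary, uniformly elliptic equations of order larger than one. The closest result to ours is due to Ciomaga, Rodr\'iguez-Paredes and Topp \cite{CRT}. It covers stationary, uniformly elliptic equations without drift, of any order in $(0,2)$. At order one it gives the rate $\ve^{\alpha/(2+\alpha)}$ for $\alpha$-H\"older data, provided $\alpha$ is below a regularity exponent of Evans-Krylov type. That paper leaves open both the optimality of its rate and the critical case with drift. For linear symmetric operators we refer to \cite{CCKW,KNW}. For local Hamilton-Jacobi equations, optimal rates were found in \cite{TY,QSTY}.

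We show that, if the coefficients and $u_0$ are $\alpha$-H\"older continuous in $x$, then
\[
\|u^\ve-u\|_{L^\infty(\R^d\times[0,T])}\le
\begin{cases}C\ve^\alpha&\text{for }0<\alpha<1,\\ C\ve|\log\ve|^{\varkappa}&\text{for }\alpha=1,\end{cases}
\]
with some $\varkappa\ge1$. Any H\"older exponent in the fast variable will do. The precise statement is Theorem \ref{thm:main}, and its stationary version is Corollary \ref{cor:stat}. Proposition \ref{prop:opt} shows that the first bound is optimal and that the second one is false for $\varkappa<1$.

The rates in \cite{RT,CRT} come from using $u$ as a test function, following Camilli and Marchi \cite{CM}, and so depend on its regularity. Here $Du$ is only known to be H\"older continuous with a small exponent, however smooth the data are. We get around this in three steps.
\begin{enumerate}
\item[(i)] As in Krylov's method for numerical schemes \cite{K00,BJ}, convexity makes averages of translates of $u$ approximate subsolutions. We observe that this survives the addition of a small multiple of a local $L^1$ norm of a Littlewood-Paley block of $u$. The diffusion dissipates this norm, as in the frequency localized Bernstein inequalities of \cite{CMZ,Li}. Combining all scales gives a subsolution $U$ with a positive margin. By convexity again, $2u-U$ is a supersolution with the same margin.
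\item[(ii)] We prove that, at each point, the margin bounds the local oscillation of the derivatives of $u$ and $U$.
\item[(iii)] We attach correctors to $U$ and $2u-U$. This is Evans' perturbed test function method \cite{E89}, with a doubling of variables in the spirit of \cite{CDI,QSTY}. The error is a small multiple of the oscillation in (ii), so the margin absorbs it.
\end{enumerate}
The only deep result we quote is the H\"older estimate of Schwab and Silvestre \cite{SS}.

We do not determine the best value of $\varkappa$, and we treat neither other orders nor non-convex Hamiltonians. The qualitative theorem of \cite{CGT} also allows some non-symmetric kernels that we exclude; see Example \ref{ex:ns}.

Section \ref{sec:prelim} contains the assumptions. Section \ref{sec:reg} gives existence and regularity for a class of equations which includes \eqref{eq:eps}, \eqref{eq:eff} and the cell problem. The effective Hamiltonian is constructed in Section \ref{sec:cell}. The rate is proved in Section \ref{sec:hom}, and its optimality in Section \ref{sec:opt}.

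\section{Preliminaries and assumptions}\label{sec:prelim}

\subsection{Notations}
We write $B_r(x)$ for closed balls, $B=B_1(0)$ and $\Sp=\partial B$. Points of space-time are $X=(x,t)$. The spatial gradient is $D$, and $\nabla=(D,\partial_t)$. Increments are $\Delta_y\phi=\phi(\cdot+y)-\phi$, and a kernel $\varphi$ on $\R^d$ is rescaled by $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$. We denote by $[\phi]_\tau$ the H\"older seminorm on $\R^d$, and set $\|\phi\|_0=\|\phi\|_\infty$, $\|\phi\|_\tau=\|\phi\|_\infty+[\phi]_\tau$ and $\|\phi\|_{1,\tau}=\|\phi\|_\infty+\|D\phi\|_\tau$. H\"older spaces consist of bounded functions.

\subsection{Assumptions}
The set $\mathcal A$ is arbitrary, and all data are $\Z^d$-periodic in $\xi$. We fix $\alpha,\alpha'\in(0,1]$ and $\lambda,\Lambda>0$. The kernels are of the form
\[
K^a(x,\xi,z)=\frac{k^a(x,\xi,z/|z|)}{|z|^{d+1}}+J^a(x,\xi,z)\ \ge 0,
\]
where $J^a$ may change sign and need not be symmetric. We assume the following for all $a,x,\xi$.
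\begin{itemize}
\item[(A1)] The function $k=k^a(x,\xi,\cdot)$ is even and nonnegative on $\Sp$, with $\int_\Sp k\le\Lambda$ and $|\{k\ge\lambda\}|\ge\lambda$.
\item[(A2)] The function $J=J^a(x,\xi,\cdot)$ satisfies $\int_{B_{2r}\setminus B_r}|J|\le\Lambda\min(r^{\alpha-1},r^{-1})$ for all $r>0$.
\item[(A3)] We have $|b^a|+|f^a|\le\Lambda$. If unprimed and primed letters denote the values at $(a,x,\xi)$ and $(a,x',\xi')$, then
\[
|b-b'|+|f-f'|+\int_\Sp|k-k'|+\int_{\R^d}\min(1,|z|)|J-J'|\le\Lambda\big(|x-x'|^\alpha+|\xi-\xi'|^{\alpha'}\big).
\]
\end{itemize}

\subsection{Examples}
\begin{example}
The symmetric kernels of \cite{CGT}, that is, those satisfying $(Ks)$ and $(K0)$--$(K3)$ there, are covered with $J=0$. Indeed, $k$ is then bounded, by continuity and compactness, and $(K2)$ bounds $\int_\Sp k$ from below. Together these give (A1). The kernels of order one in \cite{CRT} are covered too.
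\end{example}

\begin{example}\label{ex:ns}
Let $K^a=k^a(\xi,z)|z|^{-d-1}$ with $k^a$ uniformly bounded, satisfying $(K0)$--$(K3)$ of \cite{CGT} and $|k^a(\xi,z)-k^a(\xi,0)|\le C|z|^\alpha$. Take $J^a=(k^a(\xi,z)-k^a(\xi,0))|z|^{-d-1}$. Letting the radius tend to zero in $(K2)$ and $(K3)$ shows that $k^a(\cdot,0)$ is bounded below and H\"older continuous. Summing $(K3)$ and (A2) over dyadic annuli gives the condition on $J$ in (A3), for some $\alpha'>0$. Condition $(Kns)$ of \cite{CGT} is more general: it allows a Dini modulus in place of $|z|^\alpha$, and heavier tails.
\end{example}

\subsection{Linear operators and constants}\label{ss:const}
Let $\fL_0$ be the class of operators
\[
L_0\phi(x)=\frac12\int_\Sp\int_0^\infty\frac{\phi(x+r\theta)+\phi(x-r\theta)-2\phi(x)}{r^2}\,dr\,k(\theta)\,d\theta+b\cdot D\phi(x),
\]
with $k$ as in (A1) and $|b|\le\Lambda$. Put $\cM^+=\sup_{\fL_0}L_0$ and $\cM^-=\inf_{\fL_0}L_0$. Let $\fL$ be the class of operators $L=L_0+L_1$ with nonnegative total kernel, where $L_0\in\fL_0$ and $L_1\phi=\int\Delta_z\phi\,J(z)\,dz$ with $J$ as in (A2). After enlarging $\Lambda$, we have $\lambda|\Sp|\le\Lambda$ and
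\[
\mathcal L^a(x,\xi,\phi)+b^a(x,\xi)\cdot D\phi(x)=L^a_{x,\xi}\phi(x),\qquad L^a_{x,\xi}\in\fL.
\]
The principal part $L^a_{0;x,\xi}\in\fL_0$ of this operator has drift $b^a-\int_BzJ^a\,dz$.

From now on $\alpha<1$; the Lipschitz case is deduced in Theorem \ref{thm:main}. We fix $\gamma=\frac12\min(\alpha_0,\alpha',\alpha,\frac12)$, where $\alpha_0=\alpha_0(d,\lambda,\Lambda)$ is given by Theorem \ref{thm:SS}. The positive constants $C,c$ depend only on $d,\lambda,\Lambda,\alpha,\alpha',T$. They also have the following property:
\begin{equation}\label{eq:poly}
\text{for }\alpha\in[\tfrac12,1),\quad C\text{ and }1/c\text{ are at most }C_*(1-\alpha)^{-\varkappa},\text{ with }C_*,\varkappa\text{ independent of }\alpha .
\end{equation}
The reason is that $\gamma$ does not depend on such $\alpha$, that $\alpha$ enters the estimates only through sums and integrals of size $O(1/(1-\alpha))$, and that every auxiliary parameter is chosen as a fixed power of earlier constants.

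By (A2), for all $r>0$ and $\sigma\in[\gamma,\alpha]$,
\begin{equation}\label{eq:J}
\int\min(|z|,r)|J(z)|\,dz\le Cr^\sigma.
\end{equation}
We measure functions by
\[
\cN(\phi)=\osc\phi+\|D\phi\|_\infty+\sup_{x,\theta}\int_0^\infty|\phi(x+r\theta)+\phi(x-r\theta)-2\phi(x)|\,\frac{dr}{r^2}.
\]
Then $|L\phi|\le C\cN(\phi)$ for $L\in\fL$. By (A3), changing $(x,\xi)$ to $(x',\xi')$ in $L^a_{x,\xi}$ or $L^a_{0;x,\xi}$ changes its value on $\phi$ by at most $C\cN(\phi)(|x-x'|^\alpha+|\xi-\xi'|^{\alpha'})$. Splitting the integral at $r$ gives, for $0\le\tau\le\alpha$ and $0<r\le1+3T$,
\begin{equation}\label{eq:interp}
\cN(\phi)\le C\big(r^\gamma[D\phi]_\gamma+r^{\tau-1}\|\phi\|_\tau\big).
\end{equation}

\subsection{Viscosity solutions}
A function $u$ on $\R^d\times I$ is called \emph{regular} if $u(\cdot,t)$ is bounded in $C^{1,\gamma}$ and $u_t$ is bounded and continuous.

\begin{definition}
A map $\cH:\R^d\times C^{1,\gamma}\to\R$ is \emph{admissible}, with exponent $\sigma\in[\gamma,\alpha]$ and constant $A$, if $|\cH(x,0)|\le A$ and
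\begin{align}
\cH(x,\phi)-\cH(x,\chi)&\le\sup_{L\in\fL}L(\chi-\phi)(x),\label{eq:E1}\\
|\cH(x+y,\phi)-\cH(x,\phi(\cdot+y))|&\le A(1+\cN(\phi))\min(1,|y|^\sigma).\label{eq:E2}
\end{align}
\end{definition}

For instance, $H(x,x/\ve,\phi)$ is admissible with exponent $\gamma$ and a constant depending on $\ve$. A bounded upper semicontinuous function $v$ is a \emph{viscosity subsolution} of $u_t+\cH(x,u)=0$ if $\phi_t+\cH(x,\phi)\le0$ at each global maximum point of $v-\phi$ with $t>0$, for all regular $\phi$ of class $C^2$ in $x$. Supersolutions are defined symmetrically. By monotonicity, solutions in the sense of \cite{CGT} have this property.

For $\chi$ smooth and constant outside a ball, $L[\chi(\zeta\,\cdot)]\to0$ as $\zeta\to0$, uniformly in $x$ and $L\in\fL$. The usual localization therefore gives the maximum principle: if $w$ is regular and $w_t\le\sup_\fL Lw+g(t)$, then $\sup w(\cdot,t)\le\sup w(\cdot,0)+\int_0^tg$. The same holds with a discount term. By \eqref{eq:E1}, regular sub- and supersolutions can thus be compared.

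\section{Regularity estimates}\label{sec:reg}

We rely on the following case of \cite[Theorem 1.1 and Section 7]{SS}. The kernels of $\fL_0$ satisfy the hypotheses of that paper because they are even, homogeneous and obey (A1).

\begin{theorem}[Schwab and Silvestre]\label{thm:SS}
There are $\alpha_0\in(0,1)$ and $C>0$, depending only on $d,\lambda,\Lambda$, such that the following holds. Let $w$ be bounded and continuous on $\R^d\times[-1,0]$, and suppose that
\begin{equation}\label{eq:pucci}
w_t-\cM^+w\le R,\qquad w_t-\cM^-w\ge-R
\end{equation}
in the viscosity sense in $B\times(-1,0]$. Then $[w]_{C^{\alpha_0}(B_{1/2}\times(-1/2,0])}\le C(\|w\|_\infty+R)$.
\end{theorem}

Suppose that \eqref{eq:pucci} holds in $\R^d\times(t-\varrho,t]$, and let $c_0\in\R$. Rescale, and apply the theorem to $w-c_0$ times a cut-off function equal to $1$ on $B_{2\varrho}(x)$. For $|z|\le\varrho/2$ this gives
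\begin{equation}\label{eq:holder}
|\Delta_zw(x,t)|\le C\Big(\frac{|z|}\varrho\Big)^{\alpha_0}\Big(\sum_{n\ge0}2^{-n}\sup_{B_{2^n\varrho}(x)\times[t-\varrho,t]}|w-c_0|+\varrho R\Big).
\end{equation}

As in \cite{CS,Sil}, we apply this to increments. Let $u$ be a regular solution of $u_t+\cH(x,u)=g$ in $\R^d\times I$, with $\cH$ admissible. By \eqref{eq:J}, $|L_1\Delta_yu|\le C\|Du\|_\infty|y|^\sigma$. Hence \eqref{eq:E1} and \eqref{eq:E2} show that
\begin{equation}\label{eq:incr}
w=\Delta_yu\ \text{ satisfies \eqref{eq:pucci} with }R=M|y|^\sigma,\text{ for every }y\in\R^d,
\end{equation}
as soon as $M\ge\sup_{t\in I}\big((A+C)(1+\cN(u(\cdot,t)))+[g(\cdot,t)]_\sigma\big)$.

We need a local form of the resulting estimate. Let $(\sigma,\beta)$ be either $(\gamma,\gamma)$ or $(\alpha,\frac{1+\alpha}2)$, and put $\vartheta(r)=\max(r^\gamma,r^\beta)$. Let $Q_R(X)$ be the intersection of $B_R(x)\times[t-R,t+R]$ with the domain of the function at hand. Let $[v]_Q$ be the supremum of the $\gamma$-H\"older quotients of $v$ over pairs of points of $Q$ \emph{with the same time}. We define
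\[
\sn v_{X,r}=\sup_{R\ge r}\,(r/R)^\beta R^\gamma[v]_{Q_R(X)}.
\]
For $r\le r'$, the definition gives
\begin{equation}\label{eq:sn}
\sn v_{X,r}\le\sn v_{X,r'}\le(r'/r)^\beta\sn v_{X,r},\qquad\sn v_{X',r}\le(1+|X-X'|/r)\sn v_{X,r}.
\end{equation}

\begin{lemma}\label{lem:calc}
If $\phi$ is regular and $L_0\in\fL_0$, then
\[
|D\phi(X')-D\phi(X)|+|L_0\phi(X')-L_0\phi(X)|\le C\sn{\nabla\phi}_{X,r}\,\vartheta(|X-X'|/r).
\]
If $X$ and $X'$ have the same time, $\nabla\phi$ can be replaced by $D\phi$.
\end{lemma}

\begin{proof}
Let $\ell=|X-X'|$ and $\mathcal B=3\sn{\nabla\phi}_{X,r}\vartheta(\ell/r)$. Taking $R=r+\ell+|z|$ in the definition, we find $|\Delta_z\nabla\phi|\le\mathcal B\,\vartheta(|z|/\ell)$ on the segment $[X,X']$. For $|z|\le\ell$, the second differences of $\phi$ with step $z$, at $X$ and at $X'$, are therefore at most $2\mathcal B|z|(|z|/\ell)^\gamma$. For $|z|\ge\ell$, integration along the segment gives
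\[
|\Delta_z\phi(X')-\Delta_z\phi(X)|\le\mathcal B\ell(|z|/\ell)^\beta.
\]
These two bounds control the integral in $L_0$. The last one also controls the gradient, because $|\partial_e\phi-\ell^{-1}\Delta_{\ell e}\phi|\le\mathcal B$ at both points, for each $e\in\Sp$. On a segment of constant time, $\phi_t$ is not used.
\end{proof}

\begin{lemma}\label{lem:local}
Let $u$ be regular in $\R^d\times I$ and satisfy \eqref{eq:incr}. Then
\begin{equation}\label{eq:time}
\sn{\nabla u}_{X,r}\le C\big(\sn{Du}_{X,r}+Mr^\sigma\big).
\end{equation}
If $[t-r,t]\subset I$, then for every $P\ge2$,
\begin{equation}\label{eq:improve}
r^\gamma[Du]_{B_r(x)\times\{t\}}\le CP^{\gamma-\alpha_0}\sn{Du}_{X,r}+CP\Big(Mr^\sigma+\osc_{B_r(x)}Du(\cdot,t)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R\ge r$, and let $Y$ and $Y+(y,0)$ lie in $Q_R(X)$. By \eqref{eq:incr} and Lemma \ref{lem:calc},
\[
|\Delta_yu_t(Y)|\le\sup_{\fL_0}|L_0\Delta_yu(Y)|+M|y|^\sigma\le C\big(\sn{Du}_{Y,R}+MR^\sigma\big)(|y|/R)^\gamma.
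\]
With \eqref{eq:sn} and $\sigma\le\beta$, this proves \eqref{eq:time}.

Put $\mathcal T=\sn{\nabla u}_{X,r}$. Let $x_1\in B_r(x)$, $|y|,|z|\le\ell\le r/P$ and $\varrho=P\ell$. By Lemma \ref{lem:calc},
\[
|\Delta_yu-Du(x_1,t)\cdot y|\le C\mathcal T\ell\,2^{n\beta}(\varrho/r)^\gamma\quad\text{in }B_{2^n\varrho}(x_1)\times[t-\varrho,t].
\]
Thus \eqref{eq:holder} yields
\[
|\Delta_z\Delta_yu(x_1,t)|\le\mathcal B\ell(\ell/r)^\gamma,\qquad\mathcal B=C\big(P^{\gamma-\alpha_0}\mathcal T+PMr^\sigma\big).
\]
For $e\in\Sp$ we have $\ell^{-1}\Delta_{\ell e}u-(\ell/2)^{-1}\Delta_{\ell e/2}u=\ell^{-1}\Delta_{\ell e/2}\Delta_{\ell e/2}u$. Summing over dyadic steps gives $|\partial_eu-\ell^{-1}\Delta_{\ell e}u|\le C\mathcal B(\ell/r)^\gamma$ in $B_r(x)\times\{t\}$. Consequently
\[
|Du(x_1,t)-Du(x_2,t)|\le C\mathcal B(|x_1-x_2|/r)^\gamma
\]
for $x_1,x_2\in B_r(x)$ with $|x_1-x_2|\le r/P$. For the other pairs we use the oscillation. Now \eqref{eq:improve} follows from \eqref{eq:time}.
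\end{proof}

We can now solve the equations. When $\cH$ is a Bellman operator with uniformly elliptic kernels, Schauder estimates of this type are in \cite{DJZ}.

\begin{theorem}\label{thm:exist}
Let $\cH$ be admissible. The constants below depend also on $A$, at most polynomially.
\begin{enumerate}
\item For each $u_0\in BUC(\R^d)$, the equation $u_t+\cH(x,u)=0$ has a unique bounded continuous viscosity solution in $\R^d\times[0,3T]$ with $u(\cdot,0)=u_0$. The map $u_0\mapsto u$ does not increase distances in $L^\infty$. If $u_0\in C^{1,\gamma}$, then $u$ is regular.
\item If $\sigma=\alpha$, $u_0\in C^{1,\gamma}$ and $\|u_0\|_\alpha\le\Lambda$, then $\cN(u(\cdot,t))+t^\gamma[Du(\cdot,t)]_\gamma\le Ct^{\alpha-1}$.
\item For $\delta\in(0,1]$, the equation $\delta u+\cH(x,u)=0$ has a unique solution in $C^{1,\gamma}$, and $\|Du\|_\gamma\le C(1+\osc u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
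We use Lemma \ref{lem:local} with $\sigma=\beta=\gamma$, so that $\sn v_{X,r}=r^\gamma\sup_{t\in I}[v(\cdot,t)]_\gamma$. Lemma \ref{lem:calc}, \eqref{eq:J}, \eqref{eq:E1} and \eqref{eq:E2} give
\begin{equation}\label{eq:Hbound}
\|\cH(\cdot,\phi)\|_\gamma\le C(1+\|\phi\|_{1,\gamma}).
\end{equation}

\noindent\emph{Step 1. A priori estimate.} Let $u$ be a regular solution of $u_t+\cH(x,u)=g$, where $g$ is continuous and $\|g\|:=\sup_t\|g(\cdot,t)\|_\gamma<\infty$. We claim that
\begin{equation}\label{eq:apriori}
\sup_t\|u(\cdot,t)\|_{1,\gamma}\le C(1+\|u_0\|_{1,\gamma}+\|g\|).
\end{equation}
The maximum principle bounds $\|u\|_\infty$. Extend $u$ by $u_0$ for $t<0$, where it solves the equation with source $\cH(\cdot,u_0)$. The jump of $u_t$ at $t=0$ affects neither the viscosity inequalities \eqref{eq:incr} nor the two lemmas. For $S=\sup_t[Du(\cdot,t)]_\gamma$, \eqref{eq:improve} with $r=1$ gives
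\[
S\le CP^{\gamma-\alpha_0}S+CP\Big(1+\|u_0\|_{1,\gamma}+\|g\|+\sup_t\cN(u(\cdot,t))\Big).
\]
Choose $P$ large, and then use \eqref{eq:interp} with $\tau=0$ and $r$ small. This proves \eqref{eq:apriori}.

\smallskip\noindent\emph{Step 2. Regular solutions.} Let $-\cH_0\in\fL_0$ have $k\equiv\lambda$ and $b=0$. The maps $\cH_\mu=\mu\cH+(1-\mu)\cH_0$, $\mu\in[0,1]$, are admissible with constant $A$. For $\mu=0$, Duhamel's formula gives a regular solution for every $g$ as above. Indeed, the Poisson semigroup damps a dyadic block of frequency $2^j$ by $Ce^{-c2^jt}$ in $L^\infty$, so one derivative is gained.

Suppose that the problem for $\cH_\mu$ is solvable for every $g$. Consider the functions $v$ with $\sup_t\|v(\cdot,t)\|_{1,\gamma}\le R$ which are $R'$-Lipschitz in $t$. They form a convex set, compact for locally uniform convergence. Map $v$ to the solution of
\[
u_t+\cH_\mu(x,u)=g+(\mu-\mu')(\cH-\cH_0)(x,v),\qquad u(\cdot,0)=u_0.
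\]
By \eqref{eq:Hbound} and \eqref{eq:apriori}, the set is invariant if $|\mu-\mu'|\le c$ and we choose $R$, and then $R'$, large enough. On this set, $v_n\to v$ implies $\sup_\fL|L(v_n-v)|\to0$ locally uniformly. So the map is continuous, by compactness and uniqueness. The Schauder-Tychonoff theorem gives a fixed point, which solves the problem for $\cH_{\mu'}$. We reach $\mu=1$ in finitely many steps.

\smallskip\noindent\emph{Step 3. Smoothing.} Let $g=0$ and $0\le\tau\le\alpha$. Set $S=\sup_tt^{1+\gamma-\tau}[Du(\cdot,t)]_\gamma$ and $m_\tau=1+\sup_t\|u(\cdot,t)\|_\tau$. For $\delta\in(0,1)$, \eqref{eq:interp} with $r=\delta t$ gives
\[
1+\cN(u(\cdot,t))\le Ct^{\tau-1}(\delta^\gamma S+\delta^{-1}m_\tau).
\]
Inserting this in \eqref{eq:improve}, with $I=[t/2,t]$ and $r=t/2$, we get $S\le C(P^{\gamma-\alpha_0}+P\delta^\gamma)S+CP\delta^{-1}m_\tau$. For $P$ large and then $\delta$ small, it follows that
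\begin{equation}\label{eq:smooth}
1+\cN(u(\cdot,t))+t^\gamma[Du(\cdot,t)]_\gamma\le Cm_\tau t^{\tau-1}.
\end{equation}
Under the hypotheses of (2), the maximum principle applied to $\Delta_yu$ gives
\[
m_\alpha\le C+A\int_0^{3T}\big(1+\cN(u(\cdot,t))\big)dt\le Cm_{\alpha/2}\le Cm_\alpha^{1/2}.
\]
Hence $m_\alpha\le C$, and (2) follows from \eqref{eq:smooth}.

\smallskip\noindent\emph{Step 4. Conclusion.} For $u_0\in BUC$, the solutions with mollified initial data converge uniformly. By \eqref{eq:smooth} with $\tau=0$, the limit is a regular solution away from $t=0$. The spatial mollifications of a regular solution are test functions, and by \eqref{eq:interp} and \eqref{eq:Hbound} they solve the equation up to a uniformly small error. So the localization argument compares any viscosity sub- or supersolution with any regular solution. This gives uniqueness and completes (1).

The estimate in (3) follows as in Step 1, with $g=-\delta u$, because $[u]_\gamma\le C\cN(u)$ and constants can be subtracted in \eqref{eq:interp}. For the equation with a source $g$, the maximum principle gives uniqueness and $\delta\|u\|_\infty\le A+\|g\|_\infty$. Existence then follows as in Step 2, with a step size depending on $\delta$.
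\end{proof}

\section{The cell problem and the effective Hamiltonian}\label{sec:cell}

\subsection{The cell problem}
Operators of $\fL_0$ are invariant under $\psi\mapsto\ve\psi(\cdot/\ve)$, whereas $L_1$ disappears at the fast scale. The ansatz $u+\ve\psi(x/\ve)$ thus leads, as in \cite{CGT}, to the problem
\begin{equation}\label{eq:cell}
\sup_{a\in\mathcal A}\big\{-L^a_{0;x,\xi}\psi(\xi)-F^a(\xi)\big\}=\fc\quad\text{for }\xi\in\R^d.
\end{equation}
Here $x$ is frozen, and $F=(F^a)$ is a family of periodic functions with $\|F\|_\gamma:=\sup_a\|F^a\|_\gamma<\infty$.

\begin{theorem}\label{thm:cell}
There is a unique pair $\fc=\fc(x,F)\in\R$, $\psi=\psi[x,F]\in C^{1,\gamma}$ solving \eqref{eq:cell} with $\psi$ periodic and $\psi(0)=0$. It has the following properties.
\begin{enumerate}
\item $\|\psi\|_{1,\gamma}\le C\|F\|_\gamma$.
\item $\fc(x,\cdot)$ is convex, and $\fc(x,F)-\fc(x,F')\le\sup_{a,\xi}(F'-F)$.
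\item $|\fc(x,F)-\fc(x',F')|+\|\psi[x,F]-\psi[x',F']\|_\infty\le C\big(\|F-F'\|_\infty+\|F\|_\gamma|x-x'|^\alpha\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w$ be periodic, independent of time, and satisfy \eqref{eq:pucci}. Then \eqref{eq:holder} gives $\osc w\le C\varrho^{-\alpha_0}(\osc w+\varrho R)$ for all large $\varrho$, so that
\begin{equation}\label{eq:osc}
\osc w\le CR.
\end{equation}
By homogeneity we may assume $\|F\|_\gamma\le1$. The left-hand side of \eqref{eq:cell} is then an admissible Hamiltonian in $\xi$, with exponent $\gamma$ and constant $C$. The solutions $\psi^\delta$ given by Theorem \ref{thm:exist}(3) are periodic, by uniqueness, and $|\delta\psi^\delta|\le1$. By \eqref{eq:osc}, $\osc\psi^\delta\le C$, and hence $\|D\psi^\delta\|_\gamma\le C$. Along a sequence $\delta\to0$, the pair $(-\delta\psi^\delta(0),\psi^\delta-\psi^\delta(0))$ converges to a solution satisfying (1).

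Let $(\fc',\psi')$ be a subsolution of \eqref{eq:cell} with a bounded source $F'$. At a minimum point of $\psi-\psi'$ we find $\fc-\fc'\le\sup(F'-F)$. Convex combinations of solutions are subsolutions, so (2) follows. If both pairs are solutions, then $\psi-\psi'$ satisfies \eqref{eq:pucci} with $R=2\|F-F'\|_\infty$. Now \eqref{eq:osc} gives uniqueness, and (3) for $x=x'$. Finally, $\psi[x,F]$ solves the problem at $x'$ with a source at distance at most $C\|F\|_\gamma|x-x'|^\alpha$ from $F$. This gives (3) in general.
\end{proof}

\subsection{The effective Hamiltonian}
For $\phi\in C^{1,\gamma}$ we set
\[
\oH(x,\phi)=\fc(x,F_{x,\phi}),\qquad F^a_{x,\phi}(\xi)=f^a(x,\xi)+L^a_{x,\xi}\phi(x).
\]
The dependence on $D\phi(x)$ is included in the second argument. Note that $\|F_{x,\phi}\|_\gamma\le C(1+\cN(\phi))$.

\begin{prop}\label{prop:eff}
$\oH$ is convex in $\phi$, and admissible with exponent $\alpha$ and constant $C$.
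\end{prop}

\begin{proof}
Convexity and \eqref{eq:E1} follow from Theorem \ref{thm:cell}(2), as does $|\oH(x,\phi)|\le C(1+\cN(\phi))$. The sources $F_{x+y,\phi}$ and $F_{x,\phi(\cdot+y)}$ differ by at most $C(1+\cN(\phi))|y|^\alpha$. So \eqref{eq:E2} follows from Theorem \ref{thm:cell}(3).
\end{proof}

In particular, \eqref{eq:eps} and \eqref{eq:eff} are both well posed.

\section{The homogenization}\label{sec:hom}

In this section $\sigma=\alpha$ and $\beta=\frac{1+\alpha}2$. Until Theorem \ref{thm:main}, we assume $u_0\in C^{1,\gamma}$ and $\|u_0\|_\alpha\le\Lambda$, and we let $u$ solve \eqref{eq:eff} up to time $3T$. We work on one dyadic time interval. Fix $s\in(0,T]$ and $0<h\le s/16$, and put
\[
I=[s/2,5s/2],\qquad\Sigma=\R^d\times[s,2s].
\]
We regard $u$ as a function on $\R^d\times I$. By Theorem \ref{thm:exist}(2) there is $M=Cs^{\alpha-1}$ such that \eqref{eq:incr} holds and
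\[
1+\cN(u(\cdot,t))+\|\nabla u(\cdot,t)\|_\infty+s^\gamma[Du(\cdot,t)]_\gamma\le M\quad\text{for }t\in I.
\]
The error that we can afford per unit time is
\[
E=M\big(h^\alpha+(h/s)^\beta\big).
\]
No constant below depends on $s$ or $h$.

\subsection{Strict subsolutions}
Thin equatorial bands of $\Sp$ have small measure. So by (A1) there is $c_1=c_1(d,\lambda)>0$ such that
\begin{equation}\label{eq:nondeg}
\int_{\{|\theta\cdot e|\ge2c_1\}}k(\theta)\,d\theta\ge\lambda^2/2\quad\text{for all }e\in\Sp.
\end{equation}
Let $\Phi$ be a real radial Schwartz function with $\hat\Phi=1$ on $B_1$ and $\hat\Phi=0$ outside $B_2$. Using an even partition of unity on $\Sp$, write $\Phi-\Phi_2=\sum_i\varphi^i$ as a finite sum of real even Schwartz functions. We arrange that $\hat\varphi^i$ is supported where $\frac12\le|\zeta|\le2$ and $\zeta/|\zeta|$ is within $c_1/2$ of $\pm e_i$, for some $e_i\in\Sp$. Choose Schwartz functions $\tilde\varphi^i$ with $\tilde\varphi^i*\varphi^i=\varphi^i$, whose Fourier transforms are supported where $\frac14\le|\zeta|\le4$ and $\zeta/|\zeta|$ is within $c_1$ of $\pm e_i$.

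Let $\rho$ be the probability density proportional to $(1+|y|^2)^{-(d+2)/2}$. It satisfies
\begin{equation}\label{eq:rho}
\rho(y+z)\le C(1+|z|)^{d+2}\rho(y),\qquad|D\rho|+|D^2\rho|\le C\rho.
\end{equation}
In particular, there is $C_0$ with $\sum_i\rho*|\varphi^i|\le C_0\rho$.

\begin{lemma}\label{lem:diss}
Let $g=\varphi^i_\ell*v$ with $v$ bounded, let $\varsigma:\R^d\to[-1,1]$ be measurable, and put
\[
\Gamma(z)=\int\rho_\ell(y)\big(|g(y+z)|-\varsigma(y)g(y+z)\big)\,dy\ \ge0.
\]
Then, for $k$ as in (A1),
\[
\int\Gamma(z)\frac{k(z/|z|)}{|z|^{d+1}}\,dz\ge\frac c\ell\int\rho_\ell|g|.
\]
\end{lemma}

\begin{proof}
By scaling, let $\ell=1$. Fix a smooth probability density $\chi$ supported in $(1,2)$. For $P\ge1$ and $|\theta\cdot e_i|\ge2c_1$, let $\nu$ be the image of $\chi(r)dr$ under $r\mapsto Pr\theta$. Then $\int g(\cdot+z)\,d\nu(z)=\eta*g$, where $\hat\eta(\zeta)$ is $\hat\chi(-P\theta\cdot\zeta)$ times the Fourier transform of $\tilde\varphi^i$. On the support of the latter, $|\theta\cdot\zeta|\ge c_1/4$. Hence every Schwartz seminorm of $\eta$ is $O(P^{-d-3})$, uniformly in $\theta$. Two applications of \eqref{eq:rho} give
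\[
\int\Gamma\,d\nu\ge\iint\rho(y)|g(y+z)|\,dy\,d\nu(z)-\int\rho\,|\eta*g|\ge\big(cP^{-d-2}-CP^{-d-3}\big)\int\rho|g|.
\]
Fix $P$ large. Since $\Gamma\ge0$, we obtain $\int_0^\infty\Gamma(r\theta)r^{-2}dr\ge c\int\rho|g|$ for these $\theta$. We conclude by \eqref{eq:nondeg}.
\end{proof}

Let $h_j=2^jh$, and define $n$ by $h_n\le s/4<h_{n+1}$. For $0\le j\le n$, let $\eta_j$ be the probability density on $\R$ proportional to $(1+|\tau|/h_j)^{-3}\1_{|\tau|\le s/2}$. Put $\omega_j(y,\tau)=\rho_{h_j}(y)\eta_j(\tau)$, so that $\int|Y|\,\omega_j(Y)\,dY\le Ch_j$. Let $g_{ij}=\varphi^i_{h_j}*u$, the convolution being in space only. On $\Sigma$ we define
\[
A_j=\sum_i\omega_j*|g_{ij}|,\qquad U_j=\omega_j*u+C_0^{-1}A_j.
\]
These functions are regular. Since $\int\varphi^i=0$, we have $|g_{ij}|\le CMh_j$ and $|\nabla g_{ij}|\le CM$. By \eqref{eq:rho}, $|D^2A_j|\le CM/h_j$. Therefore
\begin{equation}\label{eq:Uj}
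|U_j-u|\le CMh_j,\qquad\cN(U_j(\cdot,t))+|\nabla U_j|\le CM.
\end{equation}

\begin{prop}\label{prop:strict}
In $\Sigma$,
\[
\partial_tU_j+\oH(x,U_j)\le-c\,A_j/h_j+CMh_j^\alpha.
\]
\end{prop}

\begin{proof}
By continuity it suffices to consider an interior point $X_0$. Let $\varsigma_i(Y)$ be the sign of $g_{ij}(X_0+Y)$, and put
\[
\pi=\omega_j+C_0^{-1}\sum_i\varphi^i_{h_j}*(\varsigma_i\omega_j),\qquad V(X)=\int u(X+Y)\pi(Y)\,dY.
\]
The choice of $C_0$ gives $0\le\pi\le2\omega_j$, and $\int\pi=1$. Thus $V$ is an average of translates of $u$. Jensen's inequality, \eqref{eq:E2} and the equation for $u$ give
\[
V_t+\oH(x,V)\le CM\int|y|^\alpha\pi(Y)\,dY\le CMh_j^\alpha.
\]
Since $\varphi^i$ is even, the difference $\Gamma=U_j-V$ is
\[
\Gamma(X)=C_0^{-1}\sum_i\int\omega_j(Y)\big(|g_{ij}(X+Y)|-\varsigma_i(Y)g_{ij}(X+Y)\big)\,dY.
\]
It is nonnegative and vanishes at $X_0$, so $\nabla\Gamma(X_0)=0$. Apply Lemma \ref{lem:diss} on each time slice and integrate against $\eta_j$. This gives $L_0\Gamma(X_0)\ge cA_j(X_0)/h_j$ for every $L_0\in\fL_0$. Moreover $|\Delta_z\Gamma|\le CM\min(|z|,h_j)$, so $|L_1\Gamma|\le CMh_j^\alpha$ by \eqref{eq:J}. The claim follows because $\oH(x,U_j)\le\oH(x,V)-\inf_\fL L\Gamma$, by \eqref{eq:E1}.
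\end{proof}

\subsection{The margin controls the oscillation of the gradient}
The total margin is
\[
\mathcal D(X)=\sum_{j=0}^n2^{-j\beta}A_j(X)/h_j.
\]
We shall use the following consequence of the definition of $\sn\cdot$. If $\varphi$ is a fixed Schwartz function with $\int\varphi=0$, and $R\ge r$, then
\begin{equation}\label{eq:block}
|\varphi_\ell*v|+|v-\Phi_\ell*v|\le C\sn v_{X,r}\,\ell^\gamma(R+\ell)^{\beta-\gamma}r^{-\beta}\quad\text{in }Q_R(X).
\end{equation}

\begin{prop}\label{prop:obs}
For every $X\in\Sigma$, we have $\sn{\nabla u}_{X,h}\le C(\mathcal D(X)+E)$.
\end{prop}

\begin{proof}
Let $\delta\in(0,1)$ and $P\ge2$, to be chosen. Until they are fixed, $C$ does not depend on them. Put
\[
h'=h/\delta,\qquad G=\sn{Du}_{X,h'}<\infty,\qquad E'=M\big((h')^\alpha+(h'/s)^\beta\big)\le E/\delta.
\]
By \eqref{eq:time},
\begin{equation}\label{eq:GE}
\sn{\nabla u}_{X,h'}\le C(G+E').
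\end{equation}
With $q(r)=(h'/r)^\beta$, the number $G$ is the supremum of $q(r)r^\gamma[Du]_{Q_r(X)}$ over $r\ge h'$. For $r\ge s/8$ this quantity is at most $CE'$, because $[Du(\cdot,t)]_\gamma\le Ms^{-\gamma}$ on $I$. So let $h'\le r\le s/8$.

\smallskip\noindent\emph{Step 1. Reduction to the oscillation.} Apply \eqref{eq:improve} at the points $(x,t')$ with $|t'-t|\le r$, and use \eqref{eq:sn}. We get
\begin{equation}\label{eq:red}
q(r)r^\gamma[Du]_{Q_r(X)}\le CP^{\gamma-\alpha_0}G+CP\Big(E'+q(r)\sup_{|t'-t|\le r}\osc_{B_r(x)}Du(\cdot,t')\Big).
\end{equation}
Define $j_0\in\{0,\dots,n\}$ by $h_{j_0}\le\delta r<2h_{j_0}$, and split
\[
Du=\big(Du-\Phi_{h_{j_0}}*Du\big)+\sum_{j=j_0}^n\sum_iDg_{ij}+\Phi_{h_{n+1}}*Du.
\]
By \eqref{eq:block}, the first term is at most $C\delta^\gamma G/q(r)$ in $Q_r(X)$. The last term has spatial derivative at most $CM/s$. Its oscillation on $B_r(x)$ is therefore at most $CMr/s\le CE'/q(r)$.

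\smallskip\noindent\emph{Step 2. The intermediate frequencies.} Let $g=g_{ij}$ with $j_0\le j\le n$, and let $(x',t')\in Q_r(X)$. For $t''\in[t'-\delta h_j,t']$, the identity $g=\tilde\varphi^i_{h_j}*g$ gives
\[
\big(|Dg|+h_j|D^2g|\big)(x',t'')\le Ch_j^{-1}\big(\rho_{h_j}*|g|\big)(x',t'').
\]
We have $r/h_j\le2/\delta$ and $|t''-t|\le r+h_j\le s/2$. Hence
\[
\rho_{h_j}(x'-\cdot)\le C\delta^{-d-2}\rho_{h_j}(x-\cdot),\qquad(\delta h_j)^{-1}\le C\delta^{-4}\eta_j(t''-t).
\]
So the average of $(|Dg|+h_j|D^2g|)(x',\cdot)$ over $[t'-\delta h_j,t']$ is at most $C\delta^{-d-6}A_j(X)/h_j$.

Next, apply \eqref{eq:block} to $u_t$, with $D\varphi^i$ and $D^2\varphi^i$ as kernels. By \eqref{eq:GE},
\[
|\partial_tDg|+h_j|\partial_tD^2g|\le Ch_j^{-1}(G+E')\,h_j^\gamma(r+h_j)^{\beta-\gamma}(h')^{-\beta}\quad\text{in }Q_{r+h_j}(X).
\]
Combining the two bounds, we obtain in $Q_r(X)$
\[
|Dg|+h_j|D^2g|\le C\delta^{-d-6}\frac{A_j(X)}{h_j}+C\delta(G+E')\,h_j^\gamma(r+h_j)^{\beta-\gamma}(h')^{-\beta}.
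\]
The oscillation of $Dg(\cdot,t')$ on $B_r(x)$ is at most $2\min(1,r/h_j)$ times the right-hand side. Since $q(r)\min(1,r/h_j)\le\delta^{-1}2^{-j\beta}$, it follows that
\[
q(r)\osc_{B_r(x)}Dg(\cdot,t')\le C\delta^{-d-7}2^{-j\beta}\frac{A_j(X)}{h_j}+C\delta(G+E')\min\Big\{\Big(\frac{h_j}r\Big)^{\gamma},\Big(\frac r{h_j}\Big)^{1-\beta}\Big\}.
\]
The sum of the last minima over $j$ is at most $C$.

\smallskip\noindent\emph{Step 3. The conclusion.} Insert these estimates in \eqref{eq:red} and take the supremum over $r$:
\[
G\le C\big(P^{\gamma-\alpha_0}+P\delta^\gamma\big)G+CP\big(\delta^{-d-7}\mathcal D(X)+E'\big).
\]
Fix $P$, and then $\delta$, so that the coefficient of $G$ on the right is at most $1/2$. Then $G\le C(\mathcal D(X)+E)$. The statement follows from \eqref{eq:GE} and \eqref{eq:sn}.
\end{proof}

Let $p_j=2^{-j\beta}/\sum_{l=0}^n2^{-l\beta}$, so that $c\,2^{-j\beta}\le p_j\le2^{-j\beta}$. On $\Sigma$ we define
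\[
U^-=\sum_{j=0}^np_jU_j,\qquad U^+=2u-U^-,\qquad m(X)=\sn{\nabla u}_{X,h}+E.
\]

\begin{corollary}\label{cor:barrier}
In $\Sigma$ we have
\begin{gather}
|U^\pm-u|\le CEs,\qquad\cN(U^\pm(\cdot,t))+|\nabla U^\pm|\le CM,\qquad\sn{\nabla U^\pm}_{X,h}\le Cm(X),\label{eq:Ureg}\\
\pm\big(\partial_tU^\pm+\oH(x,U^\pm)\big)\ge c\,m(X)-CE.\label{eq:Uineq}
\end{gather}
\end{corollary}

\begin{proof}
The first two bounds follow from \eqref{eq:Uj}, as $\sum p_jh_j\le Ch^\beta s^{1-\beta}$. For the third, fix $X$ and $R\ge h$, and put $\mathcal B_j=m(X)(R+h_j)^{\beta-\gamma}h^{-\beta}$. Then
\[
[\nabla(\omega_j*u)]_{Q_R(X)}\le\int\omega_j(Y)[\nabla u]_{Q_{R+|Y|}(X)}\,dY\le C\mathcal B_j.
\]
We have $|\nabla|g_{ij}||\le|\varphi^i_{h_j}*\nabla u|$ almost everywhere. Integrating \eqref{eq:block} against $\omega_j$ and $|D\omega_j|$ gives $|\nabla A_j|+h_j|D\nabla A_j|\le Ch_j^\gamma\mathcal B_j$ in $Q_R(X)$. Hence $[\nabla A_j]_{Q_R(X)}\le C\mathcal B_j$. The third bound follows, because
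\[
\sum_jp_j\mathcal B_j\le Cm(X)R^{\beta-\gamma}h^{-\beta}\sum_j2^{-j\gamma}.
\]
Since $\beta>\alpha$, we have $\sum p_jh_j^\alpha\le Ch^\alpha$. Convexity and Propositions \ref{prop:strict} and \ref{prop:obs} then give
\[
\partial_tU^-+\oH(x,U^-)\le-c\,\mathcal D+CMh^\alpha\le-c\,m+CE.
\]
The inequality for $U^+$ follows from $\oH(x,U^+)\ge2\oH(x,u)-\oH(x,U^-)$ and the equation for $u$.
\end{proof}

\subsection{The rate of convergence}

\begin{prop}\label{prop:slab}
There is a constant $N\ge1$, of the kind described in Section \ref{ss:const}, such that if $h=N\ve\le s/16$, then
\[
\sup_\Sigma|u^\ve-u|\le\|u^\ve(\cdot,s)-u(\cdot,s)\|_\infty+CEs.
\]
\end{prop}

\begin{proof}
Until $N$ is fixed, $C$ and $c$ do not depend on it. Let $\phi=U^+$. For $Y=(y,t')\in\Sigma$, write
\[
F_Y=F_{y,\phi(\cdot,t')},\qquad\psi_Y=\psi[y,F_Y],\qquad\oH_Y=\oH(y,\phi(\cdot,t')).
\]

\noindent\emph{Step 1. The correctors.} By \eqref{eq:Ureg} and Theorem \ref{thm:cell}, $\|F_Y\|_\gamma+\|\psi_Y\|_{1,\gamma}\le CM$. We claim that
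\begin{equation}\label{eq:corr}
\|F_X-F_Y\|_\infty+|\oH_X-\oH_Y|+\|\psi_X-\psi_Y\|_\infty\le Cm(Y)\,\vartheta(|X-Y|/h).
\end{equation}
In $F_X-F_Y$, the change of coefficients costs $CM|X-Y|^\alpha$. So does the part $L_1$, by \eqref{eq:J} and the bound $|\Delta_z\phi(X)-\Delta_z\phi(Y)|\le CM\min(|z|,|X-Y|)$. Now $M|X-Y|^\alpha\le E\,\vartheta(|X-Y|/h)$. The principal part is controlled by Lemma \ref{lem:calc} and \eqref{eq:Ureg}. The other two terms of \eqref{eq:corr} follow from Theorem \ref{thm:cell}(3).

\smallskip\noindent\emph{Step 2. Doubling of variables.} Let $R=\sqrt N\ve$ and
\[
\Pi_Y(X)=\ve\,m(Y)\Big[\big(1+|X-Y|^2/R^2\big)^{\beta/2}-1\Big].
\]
Since $\beta<1$, we have $|\partial_t\Pi_Y|+|L\Pi_Y|\le C\ve\,m(Y)/R=CN^{-1/2}m(Y)$ for all $L\in\fL$. Let $\mu=CE$ be the last term in \eqref{eq:Uineq}. On $\Sigma\times\Sigma$ consider
\[
\Psi(X,Y)=u^\ve(X)-\phi(X)-\ve\psi_Y(x/\ve)-\Pi_Y(X)-\mu(t-s).
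\]
This function is bounded above. For fixed $Y$ it has a maximum in $X$, since $m\ge E>0$. Choose $Y$, and a corresponding maximum point $X$, such that $\Psi(X,Y)\ge\sup\Psi-\nu$, where $\nu=N^{-\gamma/2}\ve E$. Comparing with $\Psi(X,X)$ and using \eqref{eq:corr}, we get
\[
\Pi_Y(X)\le C\ve\,m(Y)\,\vartheta(|X-Y|/h)+\nu.
\]
Suppose that $\varrho=|X-Y|/R\ge1$. Then the left side is at least $c\ve\,m(Y)\varrho^\beta$, and the right side is at most $CN^{-\gamma/2}\ve\,m(Y)\varrho^\beta$. For $N$ large this is impossible. Thus $|X-Y|\le R=N^{-1/2}h$, and $m(Y)\le2m(X)$ by \eqref{eq:sn}.

\smallskip\noindent\emph{Step 3. The equation at the maximum.} Suppose that $t>s$, and put $\xi=x/\ve$. The function $u^\ve$ is regular and the kernels are nonnegative. So the equation for $u^\ve$ at $X$ gives
\[
0\ge\phi_t(X)+\mu+\sup_a\big\{-L^a_{x,\xi}[\ve\psi_Y(\cdot/\ve)](x)-F^a_X(\xi)\big\}-CN^{-1/2}m(X).
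\]
By scaling and \eqref{eq:J},
\[
\big|L^a_{x,\xi}[\ve\psi_Y(\cdot/\ve)](x)-L^a_{0;y,\xi}\psi_Y(\xi)\big|\le CM(\ve^\alpha+R^\alpha)\le CN^{-\gamma/2}E.
\]
By \eqref{eq:corr}, replacing $F_X$ by $F_Y$ costs $CN^{-\gamma/2}m(X)$. After these two replacements the supremum equals $\oH_Y$, which is within $CN^{-\gamma/2}m(X)$ of $\oH_X$. Using \eqref{eq:Uineq}, we arrive at
\[
0\ge\phi_t(X)+\oH_X+\mu-CN^{-\gamma/2}m(X)\ge\big(c-CN^{-\gamma/2}\big)m(X).
\]
This is a contradiction for $N$ large, and we now fix $N$. Therefore $t=s$. Evaluating $\Psi$ on the diagonal, we find
\[
\sup_\Sigma(u^\ve-\phi)\le\sup(u^\ve-\phi)(\cdot,s)+CM\ve+\nu+\mu s.
\]
The last three terms, like $|\phi-u|$, are at most $CEs$. This bounds $u^\ve-u$ from above.

Steps 2 and 3 did not use the convexity of $H$. The lower bound is proved in the same way, with $\phi=U^-$ and $\Psi=\phi+\ve\psi_Y(x/\ve)-u^\ve-\Pi_Y-\mu(t-s)$.
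\end{proof}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) with $\alpha,\alpha'\in(0,1]$, and let $u_0\in BUC(\R^d)$. Then \eqref{eq:eps} and \eqref{eq:eff} have unique bounded continuous viscosity solutions $u^\ve$ and $u$, and $u^\ve\to u$ uniformly in $\R^d\times[0,T]$. If $\|u_0\|_\alpha\le\Lambda$, then for all $\ve\in(0,1/2]$,
\[
\|u^\ve-u\|_{L^\infty(\R^d\times[0,T])}\le
\begin{cases}C\ve^\alpha&\text{if }\alpha<1,\\ C\ve|\log\ve|^\varkappa&\text{if }\alpha=1.\end{cases}
\]
The constants $C$ and $\varkappa$ depend only on $d,\lambda,\Lambda,\alpha,\alpha',T$.
\end{theorem}

\begin{proof}
Well-posedness was established in Theorem \ref{thm:exist} and Proposition \ref{prop:eff}.

Let $\alpha<1$ and $\|u_0\|_\alpha\le\Lambda$. By mollification and the contraction property, we may assume that $u_0\in C^{1,\gamma}$. Let $u_0^r$ be a mollification of $u_0$ at scale $r\le T$. By \eqref{eq:interp}, $\cN(u_0^r)\le Cr^{\alpha-1}$. So the functions $u_0^r\pm C(r^\alpha+tr^{\alpha-1})$ are barriers for both problems, with $C$ independent of $\ve$. Taking $r=t$ gives $|u^\ve-u|\le Ct^\alpha$. With $h=N\ve$, this settles the times $t\le16h$.

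For later times, apply Proposition \ref{prop:slab} successively with $s=2^l\cdot16h\le T$, $l\ge0$. Since $M=Cs^{\alpha-1}$, the errors add up to at most
\[
C\sum_s\big(h^\alpha s^\alpha+h^\beta s^{\alpha-\beta}\big)\le Ch^\alpha\le C\ve^\alpha.
\]

If the hypotheses hold with exponent $1$, they hold with every $\alpha\in[\frac12,1)$, and with a constant independent of $\alpha$. By \eqref{eq:poly}, the error is at most $C_*(1-\alpha)^{-\varkappa}\ve^\alpha$. For $\ve\le e^{-2}$ we choose $\alpha=1-1/|\log\ve|$; larger $\ve$ are covered by the uniform bound on the solutions.

Finally, for $u_0\in BUC$, convergence follows by approximating $u_0$ with smooth functions and using the contraction property.
\end{proof}

\begin{corollary}\label{cor:stat}
Assume (A1)--(A3). The classical solutions of $u^\ve+H(x,x/\ve,u^\ve)=0$ and $u+\oH(x,u)=0$ in $\R^d$, given by Theorem \ref{thm:exist}(3), satisfy the bounds of Theorem \ref{thm:main}.
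\end{corollary}

\begin{proof}
The function $u$ is bounded and Lipschitz, with bounds depending only on the structural constants. It is a time independent solution of the effective Cauchy problem for the costs $f^a-u(x)$. Let $v^\ve$ solve \eqref{eq:eps} with these costs and with initial datum $u$. Theorem \ref{thm:main} bounds $\mu:=\|v^\ve-u\|_{L^\infty(\R^d\times[0,1])}$. Moreover,
\[
v^\ve_t+v^\ve+H(x,x/\ve,v^\ve)=v^\ve-u.
\]
Comparison with $u^\ve$ gives $\|v^\ve(\cdot,1)-u^\ve\|_\infty\le e^{-1}\|u-u^\ve\|_\infty+\mu$. Hence $(1-e^{-1})\|u-u^\ve\|_\infty\le2\mu$.
\end{proof}

\section{Optimality}\label{sec:opt}

Both lower bounds are attained by linear equations with $d=1$. The examples extend to any dimension by taking data that depend on one coordinate.

\begin{prop}\label{prop:opt}
\begin{enumerate}
\item For each $\alpha\in(0,1)$ there are data satisfying the hypotheses of Theorem \ref{thm:main} such that $\|u^\ve-u\|_\infty\ge\frac T2\ve^\alpha$ for all $\ve=2^{-n}$, $n\ge1$.
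\item There are data satisfying these hypotheses with $\alpha=1$ such that $\|u^\ve-u\|_\infty\ge c\,\ve|\log\ve|$ for all small $\ve$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $u_0=0$ and
\[
H(x,\xi,\phi)=(-\Delta)^{1/2}\phi(x)-W(x)\cos2\pi\xi,\qquad W(x)=\sum_{l\ge1}2^{-l\alpha}\cos(2\pi2^lx).
\]
The Weierstrass function $W$ belongs to $C^{0,\alpha}$. Integrating the cell problem over a period gives $\oH=(-\Delta)^{1/2}$, so $u=0$. For $\ve=2^{-n}$, the source $W(x)\cos(2\pi x/\ve)$ is $1$-periodic with mean $\ve^\alpha/2$. Hence $u^\ve(\cdot,t)$ has mean $t\ve^\alpha/2$. The same example shows that Corollary \ref{cor:stat} is optimal for $\alpha<1$.

\smallskip
(2) Take $H=k(\xi)(-\Delta)^{1/2}\phi(x)$ with $k(\xi)=(2+\cos2\pi\xi)^{-1}$. Dividing the cell problem by $k$ and integrating gives $\oH=\frac12(-\Delta)^{1/2}$. Let $u_0$ be compactly supported, smooth away from $0$, and equal to $|x|$ near $0$. Then $(-\Delta)^{1/2}u_0=\frac2\pi\log\min(|x|,1)+O(1)$. Let $\phi$ be a mollification of $u_0$ at scale $\ve$, and put $\ell=\frac2\pi|\log\ve|$ and $\Theta(\xi)=(1+\xi^2)^{1/4}$. We have
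\[
|\phi-u_0|\le C\ve,\qquad\big|(-\Delta)^{1/2}\phi(x)+\ell\big|\le C\Theta(x/\ve),\qquad|(-\Delta)^{1/2}\Theta|\le C.
\]
Let $v(\xi,\tau)$ be the periodic regular solution of $v_\tau+k(-\Delta)^{1/2}v=k$ with $v(\cdot,0)=0$. For $C'$ large, the functions
\[
\phi(x)+\ve\ell\,v(x/\ve,t/\ve)\pm C'\ve\,e^{C't/\ve}\,\Theta(x/\ve)
\]
are a supersolution and a subsolution of \eqref{eq:eps}. Therefore $u^\ve(0,\ve\tau)=\ve\ell\,v(0,\tau)+O(\ve)$ for $\tau\le1$. The same argument with $k$ replaced by $\frac12$ gives $u(0,\ve\tau)=\ve\ell\tau/2+O(\ve)$. Since $v_\tau(0,0)=k(0)=\frac13$, we can fix a small $\tau$ with $v(0,\tau)\ne\tau/2$. The claim follows.
\end{proof}

\end{document}
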